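\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Two-Weight Commutator Bounds from Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 42B35}
\keywords{Commutators, Calder\'on--Zygmund Operators, Bounded Mean Oscillation, Weights}

\begin{abstract}
Let $1<p<\infty$ and $\mu,\lb\in A_p$. We give a short proof of the theorem of Holmes, Lacey and Wick that the $L^p(\mu)\to L^p(\lb)$ norm of the commutator of $b$ with the Riesz transforms is comparable to the norm of $b$ in Bloom's $BMO$ space. For the upper bound, which holds for every Calder\'on--Zygmund operator, we slice the commutator along the level sets of $b$ and apply the classical one-weight inequality to each slice, with an explicit weight. No dyadic representation, sparse domination of the operator, sharp maximal function or matrix weight is needed.
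\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Coifman, Rochberg and Weiss \cite{CRW} showed that the commutators $[b,R_j]f:=bR_jf-R_j(bf)$ with the Riesz transforms are bounded on $L^p(\R^n)$ exactly when $b\in BMO$. For the Hilbert transform, Bloom \cite{Bloom} found the corresponding condition for boundedness from $L^p(\mu)$ to $L^p(\lb)$, where $\mu$ and $\lb$ are $A_p$ weights. It reads
\[
\|b\|_{BMO(\nu)}:=\sup_Q\frac{1}{\nu(Q)}\int_Q|b-\avg{b}_Q|\,dx<\infty,
\qquad \nu:=\mu^{\frac1p}\lb^{-\frac1p}.
\]
Holmes, Lacey and Wick \cite{HLW} obtained this characterization in all dimensions. Our aim is to give a simpler proof of their result.

By a Calder\'on--Zygmund operator we mean a bounded linear operator $T$ on $L^2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$, where $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\delta\in(0,1]$,
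\[
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le \frac{C|h|^\delta}{|x-y|^{n+\delta}}
\]
whenever $|x-y|>2|h|$. The first theorem is the upper bound.

\begin{thm}\label{T:Upper}
Let $1<p<\infty$, $\mu,\lb\in A_p$ and $\nu=\mu^{\frac1p}\lb^{-\frac1p}$. For every Calder\'on--Zygmund operator $T$ on $\R^n$ and every $b\in BMO(\nu)$,
\[
\|[b,T]:L^p(\mu)\to L^p(\lb)\|\le C\|b\|_{BMO(\nu)},
\]
where $C$ depends only on $n$, $p$, $T$, $[\mu]_{A_p}$ and $[\lb]_{A_p}$.
\end{thm}

The second is the characterization by the Riesz transforms
\[
R_jf(x):=c_n\lim_{\eta\to0}\int_{|x-y|>\eta}\frac{x_j-y_j}{|x-y|^{n+1}}f(y)\,dy,
\qquad c_n:=\frac{\Gamma(\frac{n+1}{2})}{\pi^{\frac{n+1}{2}}}.
\]

\begin{thm}\label{T:Main}
Let $p,\mu,\lb,\nu$ be as above. There are constants $0<c<C<\infty$, depending only on $n$, $p$, $[\mu]_{A_p}$ and $[\lb]_{A_p}$, such that for every locally integrable $b$ and each $j=1,\dots,n$,
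\[
c\|b\|_{BMO(\nu)}\le\|[b,R_j]:L^p(\mu)\to L^p(\lb)\|\le C\|b\|_{BMO(\nu)}.
\]
\end{thm}

Summing over $j$ gives the main theorem of \cite{HLW}. That one Riesz transform suffices is known from \cite{LOR2}.

The difficulty lies in the upper bound, and several proofs of it are available. The one in \cite{HLW} uses Hyt\"onen's representation theorem, two-weight estimates for paraproducts, and weighted $H^1$-$BMO$ duality. Earlier upper bounds, which rest on sharp maximal functions and extrapolation, are in \cite{Bloom,GHST,ST}. The now standard proof is due to Lerner, Ombrosi and Rivera-R\'{\i}os \cite{LOR1}. It dominates the commutator by sparse operators containing $b$, enlarges the sparse families to control the oscillation of $b$, and then applies weighted bounds for sparse operators twice. Isralowitz, Pott and Treil \cite{IPT} gave a short reduction to the boundedness of $T$ with matrix $A_p$ weights. Recently, Laukkarinen and Lorist \cite{LL} observed that scalar weighted bounds for a linear operator already imply Bloom estimates, for locally bounded symbols. Their route passes from weighted bounds to sparse domination, then to convex body domination, and then to sparse domination of the commutator.

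We go from the scalar one-weight inequality to Theorem \ref{T:Upper} directly. For real $b$, the layer-cake formula gives
\[
[b,T]=\int_\R\big(\unit_{\{b>t\}}T\unit_{\{b\le t\}}-\unit_{\{b\le t\}}T\unit_{\{b>t\}}\big)\,dt .
\]
In each term the input and the output live on opposite sides of the level $t$. A single weight can therefore imitate $\mu$ on one side and $\lb$ on the other. We take
\[
w_t:=\begin{cases}\mu\,\varphi_t&\text{on }\{b\le t\},\\ \lb\,\varphi_t^{1-p}&\text{on }\{b\ge t\},\end{cases}
\qquad\text{where}\quad
\varphi_t:=\frac{\nu^{\ep}}{(\nu+|b-t|)^{1+\ep}}.
\]
The two formulas agree on $\{b=t\}$ precisely because $\nu^p=\mu/\lb$. A pointwise inequality for $w_t(x)/w_t(y)$ shows that $w_t\in A_p$, uniformly in $t$. Since $\int_\R\varphi_t\,dt=2/\ep$ almost everywhere, H\"older's inequality in $t$ completes the proof.

Apart from basic Calder\'on--Zygmund theory, we quote only two results, both going back to Coifman and Fefferman \cite{CF}: the reverse H\"older inequality, and the boundedness of $T$ on $L^p(w)$ for $w\in A_p$. The kernel of $T$ plays no further role, so the argument applies to any linear operator satisfying \eqref{E:CF} below. As in \cite{HLW}, we do not track the dependence on the $A_p$ characteristics; for explicit bounds see \cite{LOR1}.

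The proof has the following antecedents. Applying a one-weight inequality with a weight built from $b$ is the idea of the conjugation method of \cite{CRW}. Cutting along level sets is in the spirit of the commutator theorems of Jawerth, Rochberg and Weiss \cite{JRW} for real interpolation. The quantity $\lb^{1/p}(\nu+|b-t|)$ is comparable to the length of the image of the vector $(-t,1)$ under the triangular matrix of \cite{IPT}, and \eqref{E:TwoPoint} is a scalar relative of the $A_p$ computation there. What appears to be new is the weight $w_t$ and its use with the layer-cake formula. The lower bound already had short proofs. Ours is a variant of the median method of \cite{LOR2,Hyt}, in which the kernel is made nonnegative by multiplying it by a polynomial, as in \cite{CRW}.

Section \ref{s:Background} states the quoted results and proves two standard lemmas. Section \ref{s:Weights} shows that $w_t\in A_p$. Theorems \ref{T:Upper} and \ref{T:Main} are proved in Section \ref{s:Commutators}.

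\section{Notation and Background}\label{s:Background}

We fix $1<p<\infty$, its conjugate exponent $q$, and $\mu,\lb\in A_p$. The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on $n$, $p$, $[\mu]_{A_p}$, $[\lb]_{A_p}$ and the operator under consideration. Cubes have sides parallel to the axes, $\avg{f}_Q$ is the average of $f$ over $Q$, and $\avg{f,g}:=\int fg\,dx$.

Let $L^\infty_c$ be the space of bounded, compactly supported functions. If $f\in L^\infty_c$ and $b$ is locally integrable, then $bf\in L^1$, so $[b,T]f$ is defined almost everywhere through the weak $(1,1)$ extension of $T$. For $R_j$ this extension is given almost everywhere by the principal value. Norms of commutators are computed on the dense class $L^\infty_c$.

\subsection{$A_p$ Weights}
For $1<r<\infty$, a weight $w$ belongs to $A_r$ if
\[
[w]_{A_r}:=\sup_Q\avg{w}_Q\avg{w^{-\frac1{r-1}}}_Q^{r-1}<\infty.
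\]
By H\"older's inequality, $[w]_{A_r}$ does not increase with $r$. We write $w':=w^{1-q}$. Then $[w']_{A_q}=[w]_{A_p}^{q-1}$, and $L^q(w')$ is the dual of $L^p(w)$. For the following two facts see \cite{CF} and \cite[Sections 7.2 and 7.4]{Gra}.

\smallskip
\noindent\emph{The reverse H\"older inequality.} If $w\in A_r$, there are $\kappa>1$ and $C$, depending only on $n$, $r$ and an upper bound for $[w]_{A_r}$, such that for all cubes $Q$ and measurable $E\subset Q$,
\begin{equation}\label{E:RH}
\avg{w^\kappa}_Q^{\frac1\kappa}\le C\avg{w}_Q,
\qquad\text{and hence}\qquad
w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^{1-\frac1\kappa}w(Q).
\end{equation}

\noindent\emph{The one-weight inequality.} For a Calder\'on--Zygmund operator $T$ there is a nondecreasing function $N$, depending on $n$, $p$ and $T$, such that
\begin{equation}\label{E:CF}
\|Tf\|_{L^p(w)}\le N([w]_{A_p})\|f\|_{L^p(w)},\qquad w\in A_p,\quad f\in L^\infty_c.
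\end{equation}
Thus $T$ extends to $L^p(w)$. On $L^1\cap L^p(w)$ this agrees with the weak $(1,1)$ extension, since truncations of a function converge to it in both norms.

\subsection{Bloom's Weight}
H\"older's inequality gives $\avg{\nu}_Q\le\avg{\mu}_Q^{1/p}\avg{\lb'}_Q^{1/q}$ and $\avg{\nu^{-1}}_Q\le\avg{\mu'}_Q^{1/q}\avg{\lb}_Q^{1/p}$. The product of the two right sides is at most $[\mu]_{A_p}^{1/p}[\lb]_{A_p}^{1/p}$. Therefore
\begin{equation}\label{E:Nu}
\avg{\nu}_Q\le\avg{\mu}_Q^{\frac1p}\avg{\lb'}_Q^{\frac1q}\lesssim\avg{\nu^{-1}}_Q^{-1}\le\avg{\nu}_Q.
\end{equation}
It follows that $\mu$ and $\lb$ can be perturbed by small powers of $\nu$.

\begin{lm}\label{L:Open}
There is $\ep>0$, depending only on $n$, $p$, $[\mu]_{A_p}$ and $[\lb]_{A_p}$, such that the weights
\[
\mu_1:=\mu\nu^{\ep},\qquad \lb_1:=\lb\nu^{-\ep(p-1)}
\]
satisfy $[\mu_1]_{A_p}+[\lb_1]_{A_p}\lesssim1$.
\end{lm}

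\begin{proof}
Let $\kappa$ be a common reverse H\"older exponent for $\mu,\mu',\lb,\lb'$, with conjugate exponent $\kappa'$. If $u$ is one of these four weights and $|\theta|\le1/\kappa'$, then
\[
\avg{u\nu^\theta}_Q\le\avg{u^\kappa}_Q^{1/\kappa}\avg{\nu^{\theta\kappa'}}_Q^{1/\kappa'}\lesssim\avg{u}_Q\avg{\nu}_Q^\theta .
\]
Here we used Jensen's inequality and, for $\theta<0$, also \eqref{E:Nu}. Take $\ep:=1/(\kappa'\max(p,q))$ and apply this to $\mu_1$ and $\mu_1'=\mu'\nu^{-\ep(q-1)}$, and to $\lb_1$ and $\lb_1'=\lb'\nu^\ep$. In both $A_p$ products the powers of $\avg{\nu}_Q$ cancel.
\end{proof}

\subsection{The Weighted John--Nirenberg Inequality}
The next lemma is known; compare \cite{MW}, \cite{Bloom} and \cite[Section 4]{HLW}. We include a proof, based on the usual stopping time as in \cite[Lemma 5.1]{LOR1}.

\begin{lm}\label{L:JN}
Let $1<r<\infty$, and suppose that $w$ and $\sigma:=\nu^rw$ belong to $A_r$. If $\|b\|_{BMO(\nu)}\le1$, then for all cubes $Q$,
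\[
\int_Q|b-\avg{b}_Q|^r\,w\,dx\le C\sigma(Q),
\]
where $C$ depends only on $n$, $r$ and upper bounds for $[w]_{A_r}$ and $[\sigma]_{A_r}$.
\end{lm}

\begin{proof}
Given a cube $I$, select its maximal dyadic subcubes $J$ with $\avg{|b-\avg{b}_I|}_J>2\avg{\nu}_I$. Their total measure is at most $|I|/2$, and $|\avg{b}_J-\avg{b}_I|\le2^{n+1}\avg{\nu}_I$ for each of them. Almost everywhere on the rest of $I$ we have $|b-\avg{b}_I|\le2\avg{\nu}_I$. Hence
\[
|b-\avg{b}_I|\unit_I\le2^{n+1}\avg{\nu}_I\unit_I+\sum_J|b-\avg{b}_J|\unit_J .
\]
Iterate, starting from $\mathcal S_0:=\{Q\}$. The $k$th generation $\mathcal S_k$ consists of disjoint cubes whose union $\Omega_k$ has measure at most $2^{-k}|Q|$. So, almost everywhere on $Q$,
\[
|b-\avg{b}_Q|\le2^{n+1}\sum_{k\ge0}\sum_{I\in\mathcal S_k}\avg{\nu}_I\unit_I .
\]
H\"older's inequality applied to $\nu=\sigma^{1/r}w^{-1/r}$ gives $\avg{\nu}_I^r\,w(I)\le[w]_{A_r}\sigma(I)$. The $k$th inner sum therefore has $L^r(w)$ norm at most $([w]_{A_r}\sigma(\Omega_k))^{1/r}$. By \eqref{E:RH}, $\sigma(\Omega_k)\le C2^{-k(1-1/\kappa)}\sigma(Q)$, and we sum a geometric series.
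\end{proof}

\section{Weights Adapted to the Level Sets of the Symbol}\label{s:Weights}

Let $\ep$, $\mu_1$ and $\lb_1$ be as in Lemma \ref{L:Open}, and put $s:=1+\ep$. For real-valued $b$ and $t\in\R$, let
\[
\varphi_t:=\frac1\nu\Big(1+\frac{|b-t|}{\nu}\Big)^{-s}.
\]
This is the function from the Introduction. For almost every $x$,
\begin{equation}\label{E:Mass}
\int_\R\varphi_t(x)\,dt=\int_\R\frac{d\tau}{(1+|\tau|)^{s}}=\frac2\ep .
\end{equation}

\begin{prop}\label{P:Weight}
Let $b$ be real-valued with $\|b\|_{BMO(\nu)}\le1$, and let $t\in\R$. There is a weight $w$ with $[w]_{A_p}\lesssim1$, uniformly in $b$ and $t$, such that
\begin{equation}\label{E:Sides}
w=\mu\varphi_t\ \text{ on }\{b\le t\},
\qquad
w'=\lb'\varphi_t\ \text{ on }\{b\ge t\}.
\end{equation}
\end{prop}

\begin{proof}
Write $a_\pm:=\max(\pm(b-t),0)$ and $\rho_\pm:=1+a_\pm/\nu$, and define
\[
w:=\omega\,\rho_+^{s(p-1)}\rho_-^{-s},
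\qquad\text{where}\quad
\omega:=\mu\nu^{-1}=\lb\nu^{p-1}.
\]
On $\{b\le t\}$ we have $\rho_+=1$, so $w=\mu\varphi_t$. On $\{b\ge t\}$ we have $\rho_-=1$, so $w=\lb\varphi_t^{1-p}$. This gives \eqref{E:Sides}.

Fix a cube $Q$ and put $h:=\nu+|b-\avg{b}_Q|$. Since $\nu^{sp}\lb_1=\mu_1$ and $\nu^{sq}\mu_1'=\lb_1'$, while $A_p\subset A_{sp}$ and $A_q\subset A_{sq}$, Lemma \ref{L:JN} with $r=sp$ and $r=sq$ gives
\begin{equation}\label{E:h}
\avg{h^{sp}\lb_1}_Q\lesssim\avg{\mu_1}_Q,
\qquad
\avg{h^{sq}\mu_1'}_Q\lesssim\avg{\lb_1'}_Q .
\end{equation}

Now compare the values of $w$ at two points $x,y\in Q$. We have $\rho_\pm\ge1$ and $a_\pm\le\nu\rho_\pm$, so
\begin{align*}
\nu(x)\rho_\pm(x)=\nu(x)+a_\pm(x)
&\le\nu(x)+|b(x)-b(y)|+a_\pm(y)\\
&\le\big(h(x)+h(y)\big)\rho_\pm(y).
\end{align*}
Use this for $\rho_+$ as it stands, and for $\rho_-$ with $x$ and $y$ interchanged. Since $\omega\nu^{-s(p-1)}=\lb_1$ and $\omega\nu^s=\mu_1$, we obtain
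\begin{equation}\label{E:TwoPoint}
\frac{w(x)}{w(y)}\le\big(h(x)+h(y)\big)^{sp}\,\frac{\lb_1(x)}{\mu_1(y)} .
\end{equation}
The level $t$ no longer appears on the right. Averaging over $x\in Q$ and using \eqref{E:h},
\[
\frac{\avg{w}_Q}{w(y)}\lesssim\frac{\avg{\mu_1}_Q+\avg{\lb_1}_Q\,h(y)^{sp}}{\mu_1(y)} .
\]
Raise this to the power $q-1$, note that $p(q-1)=q$, and average over $y\in Q$. By \eqref{E:h} again, and Lemma \ref{L:Open},
\[
\avg{w}_Q^{q-1}\avg{w'}_Q\lesssim\avg{\mu_1}_Q^{q-1}\avg{\mu_1'}_Q+\avg{\lb_1}_Q^{q-1}\avg{\lb_1'}_Q\lesssim1 .\qedhere
\]
\end{proof}

\section{Two-Weight Inequalities for Commutators}\label{s:Commutators}

\subsection{Proof of Theorem \ref{T:Upper}}
By linearity in $b$, we may assume that $b$ is real-valued and $\|b\|_{BMO(\nu)}\le1$. Let $f,g\in L^\infty_c$, and put $E_t:=\{b>t\}$ and $F_t:=\{b\le t\}$. We first justify the formula
\begin{equation}\label{E:Layer}
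\avg{[b,T]f,g}=\int_\R\Big(\avg{T(f\unit_{F_t}),g\unit_{E_t}}-\avg{T(f\unit_{E_t}),g\unit_{F_t}}\Big)\,dt .
\end{equation}
Let $T^*$ be the adjoint of $T:L^p(\lb)\to L^p(\lb)$, and put $\Psi:=g\,Tf-f\,T^*g$. Then $\Psi$ is integrable and $\int\Psi\,dx=0$. Lemma \ref{L:JN}, with $(r,w)=(p,\lb)$ and $(q,\mu')$, shows that $bf\in L^p(\lb)$ and $bg\in L^q(\mu')$. As $Tf\in L^p(\mu)$ and $T^*g\in L^q(\lb')$, the function $b\Psi$ is integrable too. Inserting $b=\int_\R(\unit_{E_t}-\unit_{(-\infty,0)}(t))\,dt$ and using Fubini's theorem,
\[
\avg{[b,T]f,g}=\int_{\R^n} b\Psi\,dx=\int_\R\int_{E_t}\Psi\,dx\,dt .
\]
The inner integral is $\avg{Tf,g\unit_{E_t}}-\avg{T(f\unit_{E_t}),g}$. Cancelling the common term $\avg{T(f\unit_{E_t}),g\unit_{E_t}}$ gives \eqref{E:Layer}.

Fix $t$, and let $w$ be the weight of Proposition \ref{P:Weight}. By \eqref{E:CF} and \eqref{E:Sides},
\begin{align*}
|\avg{T(f\unit_{F_t}),g\unit_{E_t}}|
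&\lesssim\|f\unit_{F_t}\|_{L^p(w)}\|g\unit_{E_t}\|_{L^q(w')}\\
&\le\|f\|_{L^p(\mu\varphi_t)}\|g\|_{L^q(\lb'\varphi_t)} .
\end{align*}
Replacing $(b,t)$ by $(-b,-t)$ leaves $\varphi_t$ unchanged and exchanges the two sets in \eqref{E:Sides}. So the second term in \eqref{E:Layer} obeys the same final bound. By H\"older's inequality in $t$ and \eqref{E:Mass},
\begin{align*}
|\avg{[b,T]f,g}|
&\lesssim\Big(\int_\R\int_{\R^n}|f|^p\mu\,\varphi_t\,dx\,dt\Big)^{\frac1p}
\Big(\int_\R\int_{\R^n}|g|^q\lb'\varphi_t\,dx\,dt\Big)^{\frac1q}\\
&=\frac2\ep\,\|f\|_{L^p(\mu)}\|g\|_{L^q(\lb')} .
\end{align*}
The theorem follows by duality. \qed

\subsection{Proof of Theorem \ref{T:Main}}
The upper bound is a case of Theorem \ref{T:Upper}. For the lower bound, suppose that
\[
A:=\|[b,R_j]:L^p(\mu)\to L^p(\lb)\|<\infty .
\]
The kernel of $R_j$ is real and we test only on real functions. We may therefore treat the real and imaginary parts of $b$ separately, and assume that $b$ is real.

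Fix a cube $Q$ with center $z$ and side length $\ell$. Let $m$ be a median of $b$ on $Q$, so that $\{b\le m\}$ and $\{b\ge m\}$ each fill at least half of $Q$. Put $F:=Q\cap\{b\le m\}$, $E:=Q\setminus F$ and $\xi(x):=x_j-z_j$, and consider
\[
G:=\xi\,[b,R_j]\unit_F-[b,R_j](\xi\unit_F).
\]
Since $|\xi|\le\ell/2$ on $Q$, H\"older's inequality and \eqref{E:Nu} give
\begin{equation}\label{E:G}
\int_Q|G|\,dx\le\ell A\,\mu(Q)^{\frac1p}\lb'(Q)^{\frac1q}\lesssim\ell A\,\nu(Q).
\end{equation}
On the other hand, for almost every $x\in E$,
\[
G(x)=c_n\int_F\big(b(x)-b(y)\big)\frac{(x_j-y_j)^2}{|x-y|^{n+1}}\,dy .
\]
No principal value is needed, because $b(x)-b(y)\ge b(x)-m>0$ makes the integrand nonnegative. The slab $\{y:|x_j-y_j|<\ell/8\}$ covers at most a quarter of $Q$. Thus the fraction is $\gtrsim\ell^{1-n}$ on a subset of $F$ of measure at least $\ell^n/4$, and $G(x)\gtrsim\ell\,(b(x)-m)$. Integrating over $E$ and using \eqref{E:G},
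\[
\int_{Q\cap\{b>m\}}(b-m)\,dx\lesssim A\,\nu(Q).
\]
The same argument applies to $-b$, with median $-m$. Hence
\[
\int_Q|b-\avg{b}_Q|\,dx\le2\int_Q|b-m|\,dx\lesssim A\,\nu(Q),
\]
that is, $\|b\|_{BMO(\nu)}\lesssim A$. \qed

\end{document}
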